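\documentclass[a4paper,thm-restate,numberwithinsect]{lipics-v2021}
\usepackage{thmtools,thm-restate}

\newtheorem{open}{Open Problem}
\newcommand{\NP}{{\sf NP}}
\newcommand{\EMWC}{{\sc Edge Multiway Cut}}
\newcommand{\mc}{\operatorname{mc}}
\newcommand{\tw}{\operatorname{tw}}
\newcommand{\val}{\operatorname{val}}
\newcommand{\cP}{\mathcal{P}}

\title{Edge Multiway Cut Is Hard on Every Planar Graph of Large Treewidth}
\author{Claude}{}{}{}{}
\date{Autonomous unpublished manuscript}
\titlerunning{Edge Multiway Cut on planar graphs of large treewidth}
\authorrunning{Claude}
\nolinenumbers
\hideLIPIcs

\begin{document}
\maketitle

\begin{abstract}
Johnson, Martin, Pandey, Paulusma, Smith and van Leeuwen proved that unweighted \EMWC{} is \NP-complete for planar subcubic graphs. We show that the hardness does not depend on the graphs they construct: it is present in \emph{every} planar graph of large treewidth, even though we may choose nothing but the terminals. Every planar subcubic graph of treewidth~$t$ encodes every 3-SAT formula with $O(t)$ clauses, for a suitable implied constant. With a polynomial loss and Turing reductions, the same holds for all planar graphs, whatever their degrees. This gives hardness on full grids, on walls and on $3$-connected bipartite cubic planar graphs. It also gives classifications that need no closure assumption. Under the non-uniform Exponential Time Hypothesis, the problem is polynomial-time solvable on a class of planar subcubic graphs exactly if the class has logarithmic treewidth, and quasi-polynomial-time solvable on a class of planar graphs exactly if the class has polylogarithmic treewidth. Finally, we lower the degree of the terminals needed for hardness from~$3$ to~$2$, which is optimal.
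\end{abstract}

\section{Introduction}

Let $G=(V,E)$ be a graph and $T\subseteq V$ a set of \emph{terminals}. An \emph{edge multiway cut} for $(G,T)$ is a set of edges whose deletion leaves no path between two terminals. We write $\mc(G,T)$ for the smallest size of such a set, and study the following problem.

\medskip
\noindent\fbox{\begin{minipage}{0.96\textwidth}
\EMWC\\
\textbf{Input:} A graph $G$, a set $T\subseteq V(G)$ and an integer $k$.\\
\textbf{Question:} Is $\mc(G,T)\le k$?
\end{minipage}}

\medskip
\noindent
Graphs are unweighted, and they are simple unless we call them multigraphs. Dahlhaus et al.~\cite{DJPSY94} proved \NP-completeness for three terminals, and also for planar graphs of maximum degree~$11$. Johnson et al.~\cite{JMPPSL} lowered the degree bound to~$3$, that is, to planar \emph{subcubic} graphs. Hardness is also known for unit disk graphs~\cite{PV13}. For planar graphs, the problem is polynomial-time solvable if a fixed number of faces covers the terminals~\cite{PvL}.

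\subparagraph*{Our Focus}
The degree bound~$3$ is optimal, but it does not tell us which planar graphs are hard. We ask:

\medskip
\noindent
{\it On which classes of planar graphs is \EMWC{} hard?}

\subparagraph*{Motivation}
Our first reason for asking is that the known reductions build their own graphs. They give no information on a prescribed family, such as the full square grids, where the terminals are the only real input. Small treewidth makes the problem easy, and one would like to know whether any other property of a planar graph does.

Our second reason is a line of work showing that small treewidth is necessary for tractability. The results we know of rely on being able to discard unwanted edges. Some assume that the class is closed under subgraphs~\cite{KT10}. Others allow weights, so that an edge can be switched off~\cite{CSH08,AM22}. Neither option is available to us. Turning an unwanted vertex into a terminal does not remove it, since an optimal solution may attach other vertices to it.

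Our third reason is that Johnson et al.~\cite{JMPPSL} classified the problem on $\mathcal H$-subgraph-free graphs for finite $\mathcal H$, and asked what happens for infinite $\mathcal H$. They also identified the degree of the terminals as the main obstacle in their proof. Their terminals have degree~$3$.

\subsection{Our Results}

Throughout, $\Phi$ is a 3-CNF formula with $m\ge 2$ clauses, and $\tw(G)$ is the treewidth of $G$. Each of the following theorems implies the hardness result of~\cite{JMPPSL}, the third one for Turing reductions.

\begin{restatable}{theorem}{thmtwo}\label{t-two}
\EMWC{} is \NP-complete for planar subcubic graphs in which every terminal has degree~$2$.
\end{restatable}

\begin{restatable}{theorem}{thmsub}\label{t-sub}
There are a constant $c$ and a polynomial-time algorithm that, given $\Phi$ and any planar subcubic graph $G$ with $\tw(G)\ge cm$, finds $T\subseteq V(G)$ and $k$ such that $\Phi$ is satisfiable if and only if $\mc(G,T)\le k$.
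\end{restatable}

\begin{restatable}{theorem}{thmall}\label{t-all}
There are a constant $c$ and a polynomial-time oracle algorithm that, given $\Phi$ and any planar graph $G$ with $n\ge 2$ vertices and $\tw(G)\ge m^c\log n$, decides whether $\Phi$ is satisfiable. Every query asks whether $\mc(G,T)\le k$ for this same graph $G$ and some $T$ and $k$.
\end{restatable}

\noindent
We prove them in Sections~\ref{s-two}, \ref{s-sub} and~\ref{s-all}, respectively.

Theorem~\ref{t-two} is optimal. If all terminals have degree at most~$1$, then it is best to isolate all but one terminal in each component. The linear bound in Theorem~\ref{t-sub} is optimal under the Exponential Time Hypothesis (ETH), by the algorithm recalled below.

Theorem~\ref{t-all} has no hypothesis on degrees, and its two remaining hypotheses on the type of graph cannot be dropped unless ${\sf P}=\NP$. First, add a universal vertex $v$ to a planar graph. Moving all non-terminals into the component of $v$ never enlarges a cut, so the problem becomes trivial. Second, take a square grid and replace each edge of a Hamilton path by more parallel edges than the grid has edges. In this planar multigraph an optimal cut splits the path into $|T|$ intervals, which can be found by dynamic programming.

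\subsection{Consequences}

A class is \emph{treewidth-constructible}~\cite{AM22} if a member of treewidth at least $t$ can be computed in time polynomial in $t$. Theorems~\ref{t-sub} and~\ref{t-all} give the following.

\begin{corollary}
\EMWC{} is \NP-hard under Turing reductions on every treewidth-constructible class of planar graphs, for example on the full square grids and the full triangular grids. It is \NP-complete if the class is also subcubic, for example on walls, on fullerenes and on $3$-connected bipartite cubic planar graphs.
\end{corollary}

\noindent
On graphs of treewidth $t$, the usual dynamic program runs in time $2^{O(t\log t)}n^{O(1)}$. For planar graphs the sphere-cut method~\cite{DPBF10} gives $2^{O(t)}n^{O(1)}$: the uncut edges induce a non-crossing partition on each noose, and we store this partition with one bit per block, recording whether the block reaches a terminal.

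An arbitrary class need not be constructible, so we use the \emph{non-uniform ETH} in the following form: for some $\varepsilon>0$ and all large $m$, satisfiability of 3-CNF formulas with $m$ clauses has no circuits of size $2^{\varepsilon m}$. A class has \emph{logarithmic} or \emph{polylogarithmic} treewidth if its $n$-vertex members have treewidth $O(\log n)$ or $(\log n)^{O(1)}$, respectively.

If a planar subcubic class does not have logarithmic treewidth, then it contains graphs with $\log n=o(\tw(G))$. Fix such a graph in Theorem~\ref{t-sub}, with $m=\lfloor\tw(G)/c\rfloor$. A polynomial-time algorithm for the class then yields circuits of size $2^{o(m)}$. Theorem~\ref{t-all} applies in the same way to graphs with $\log n=\tw(G)^{o(1)}$. Hence:

\begin{corollary}\label{c-all}
Assume the non-uniform ETH, and let $\mathcal C$ be any class of planar graphs. \EMWC{} is quasi-polynomial-time solvable on $\mathcal C$ if and only if $\mathcal C$ has polylogarithmic treewidth. If $\mathcal C$ is subcubic, then the problem is polynomial-time solvable on $\mathcal C$ if and only if $\mathcal C$ has logarithmic treewidth.
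\end{corollary}

\noindent
A graph of treewidth $t$ contains a subdivided wall of side $t^{\Omega(1)}$~\cite{CC16}, and of side $\Omega(t)$ if it is planar~\cite{RST94}. A class closed under subgraphs contains these walls. Applying Corollary~\ref{c-all} to them, in the manner of~\cite{KT10}, addresses the question of Johnson et al.\ for the edge version.

\begin{corollary}
Assume the non-uniform ETH, and let $\mathcal H$ be any set of graphs, finite or infinite. \EMWC{} is polynomial-time solvable on $\mathcal H$-subgraph-free planar graphs if and only if this class has logarithmic treewidth. It is quasi-polynomial-time solvable on $\mathcal H$-subgraph-free graphs if and only if this class has polylogarithmic treewidth.
\end{corollary}

\section{The Proof of Theorem~\ref{t-two}}\label{s-two}

We write $\delta(X)$ for the set of edges with exactly one end in $X$. We write $e(X)$ and $e(X,Y)$ for the number of edges inside $X$ and between $X$ and $Y$.

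A \emph{labelling} of $(G,T)$ assigns labels to all vertices, with distinct labels on the terminals. An edge is \emph{cut} if its ends have different labels, and the \emph{cost} is the number of cut edges. The minimum cost is $\mc(G,T)$. If $G$ is connected and $T\neq\emptyset$, then in an optimal labelling every label class is connected and contains a terminal. Otherwise, a component of a class that has no terminal could take the label of a neighbour.

The next observation is a form of the isolation lemma of Dahlhaus et al.~\cite{DJPSY94}.

\begin{lemma}\label{l-absorb}
Let $S$ be a vertex set in a labelled multigraph. Suppose that there are $|\delta(S)|$ edge-disjoint paths, each starting at a vertex of $S$ with label $\ell$ and ending with an edge of $\delta(S)$. Then giving the label $\ell$ to all of $S$ does not increase the cost.
\end{lemma}

\begin{proof}
An edge of $\delta(S)$ is cut afterwards only if its outer end has a label other than $\ell$. In that case its path contained a cut edge before.
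\end{proof}

\noindent
A graph built from $\Phi$ is \emph{compact} if it comes with a crossing-free drawing in an $O(m)\times O(m)$ grid, with disjoint rectangles as vertices and grid paths as edges. For graphs of bounded degree, compactness survives planar local replacements of bounded size, as we can refine the grid by a constant factor. We start from a standard lemma, proved in the appendix. Here $\alpha$ denotes the independence number.

\begin{lemma}\label{l-is}
From $\Phi$ we can compute in polynomial time a compact subcubic graph $J_0$ and an integer $s_0$ such that $\Phi$ is satisfiable if and only if $\alpha(J_0)\ge s_0$.
\end{lemma}

\noindent
For Section~\ref{s-all} we need our gadget for a whole range of weights. Fix positive integers $w<p\le 2w$, and let $F$ be a graph with some \emph{marked} vertices. A class of a partition $\cP$ of $V(F)$ is \emph{marked} if it contains a marked vertex. Let $a(\cP)$ and $u(\cP)$ be the numbers of marked and unmarked classes, and let $e(\cP)$ be the number of edges between classes. Put
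\[\val(\cP)=p\,a(\cP)+w\,u(\cP)-w\,e(\cP).\]

\begin{lemma}\label{l-fan}
From $\Phi$ we can compute in polynomial time a compact graph $F$ of bounded degree, a set of marked vertices and an integer $\theta$ with the following properties. The unmarked vertices are pairwise non-adjacent. The maximum of $\val$ is attained by a partition whose classes are all marked. This maximum is at least $\theta$ if and only if $\Phi$ is satisfiable.
\end{lemma}

\begin{proof}
We may assume that $p$ and $w$ are coprime. Choose $s\ge5$ with $sp\equiv1\pmod w$, and put $d_i=\lceil ip/w\rceil$. Then $d_i-d_{i-1}\in\{1,2\}$. The \emph{fan} $B$ consists of a path $v_1\cdots v_s$ and a vertex $v_0$, which is adjacent to $v_i$ exactly when $d_i-d_{i-1}=2$. It is outerplanar. Its \emph{ports} $v_1,v_3,v_5$ are pairwise non-adjacent. The \emph{gain} of a partition of $V(B)$ with $q$ classes and $e$ edges between classes is $p(q-1)-we$.

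\begin{claim}
The partition into singletons has gain~$1$. All other partitions have gain at most~$0$, and the partition with one class has gain~$0$.
\end{claim}

\begin{claimproof}
The set $\{v_0,v_i,\dots,v_j\}$ spans $d_j-d_{i-1}-1<(j-i+1)p/w$ edges. Summing over maximal subpaths gives $w\,e(X)<p(|X|-1)$ for every $X$ with $v_0\in X$ and $|X|\ge2$. The same inequality holds if $v_0\notin X$, as $X$ then induces a forest. Moreover, $w|E(B)|=w(d_s-1)=sp-1$. So the gain equals $1-\sum_X\bigl(p(|X|-1)-w\,e(X)\bigr)$, where $X$ runs over the classes, and every class that is not a singleton contributes at least~$1$ to the sum.
\end{claimproof}

\noindent
Obtain $J$ from $J_0$ by subdividing each edge $2p+2$ times, so that $\alpha(J)=\alpha(J_0)+(p+1)|E(J_0)|$. Take a copy $B_x$ of $B$ for each $x\in V(J)$. For each edge $xy$, identify a port of $B_x$ with a port of $B_y$, following the drawing and using no port twice. This gives $F$. The identified vertices are unmarked, and all others are marked. With $\rho=p(|V(J)|-|E(J)|)$, it suffices to show that the maximum of $\val$ is $\rho+\alpha(J)$ and is attained with all classes marked.

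Let $S$ be a maximum independent set of $J$. Split $B_x$ into singletons for $x\in S$, and keep the other fans whole. Merge parts that share a vertex. Every resulting class is marked. Each edge of $J$ causes at most one merge, so the value is at least $\rho+|S|$.

Conversely, let $\cP$ be any partition. Splitting a class into its components does not lower the value, so assume that all classes are connected. The components of their intersections with $B_x$ are the \emph{pieces} of $B_x$. Let $\Gamma$ be the graph on all pieces that has one edge for each identified vertex, joining the two pieces containing it. The components of $\Gamma$ correspond to the classes. If $\nu$ is the cycle rank of $\Gamma$, then $|\cP|=|V(\Gamma)|-|E(J)|+\nu$.

Let $S$ be the set of those $x$ for which all pieces of $B_x$ are singletons. Each edge of $J$ inside $S$ gives an unmarked class. By the claim,
\[\val(\cP)=p|\cP|-w\,e(\cP)-(p-w)u(\cP)\le\rho+|S|-e(S)+p\nu.\]
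Let $z$ be the number of edges of $J_0$ with no subdivision vertex in $S$. A cycle of $\Gamma$ gives a closed trail in $J-S$, so it runs through the whole of one of these $z$ paths. Hence $\nu\le z$. Now delete from $S$ one end of each edge inside $S$, and add the subdivision vertices numbered $2,4,\dots,2p$ on each of the $z$ paths. The result is independent, so $|S|-e(S)+pz\le\alpha(J)$.
\end{proof}

\thmtwo*

\begin{proof}
Membership in \NP{} is clear. Apply Lemma~\ref{l-fan} with $w=1$ and $p=2$, and let $\mu$ be the number of marked vertices. Join each marked vertex to a new terminal by two parallel edges. A labelling that induces the partition $\cP$ on $V(F)$ costs at least
\[e(\cP)+2(\mu-a(\cP))\ge2\mu-\val(\cP).\]
Equality can be achieved if all classes are marked. So the optimum is at most $2\mu-\theta$ if and only if $\Phi$ is satisfiable.

We reduce the degrees with a small version of the honeycombs of~\cite{JMPPSL}. Replace each non-terminal, of degree $d$ say, by a $d\times d$ grid. Attach its edges, in their cyclic order, to the tops of the columns. Then split every vertex of degree~$4$ into two adjacent vertices, one taking its upper and left edge and the other its lower and right edge. The gadget has $d$ disjoint rows and $d$ disjoint columns, and every row meets every column.

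Any labelling can be made constant on a gadget at no extra cost. If every row contains a cut edge, then any constant label will do. Otherwise some row has a single label, and we apply Lemma~\ref{l-absorb} along the columns. Hence the optimum is unchanged. The resulting instance $(H,T_H)$ is simple, subcubic and compact. All its terminals have degree~$2$, and every component contains a terminal.
\end{proof}

\section{The Proof of Theorem~\ref{t-sub}}\label{s-sub}

We first put coordinates on an arbitrary connected planar graph $G$. A subdivided wall of side $\Omega(\tw(G))$ exists in $G$~\cite{RST94} and can be found in polynomial time~\cite{GT11}. Up to a homeomorphism of the sphere, an embedding of $G$ draws this wall as a regular brick pattern with bricks of diameter $1/4$. Distances in the plane are always taken in the maximum norm.

Give each vertex $v$ in the area of the wall a \emph{position} $\pi(v)$ in a closed brick containing $v$. Give the other vertices a position far outside the wall. We obtain a square $Q$ of side $\Omega(\tw(G))$ with the following property.

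\begin{quote}
If $v$ is incident with a face $f$, and $\pi(v)\in Q$ or the closure of $f$ meets $Q$, then the closure of $f$ lies within distance $1/2$ of $\pi(v)$.
\end{quote}

\noindent
We call this a \emph{chart}. When we say where a vertex lies, we refer to its position. Within $Q$, adjacent vertices are at distance at most~$1$. For a curve $\kappa$ in $Q$, let $V(\kappa)$ be the set of vertices on the faces whose closures meet $\kappa$. This set is connected and lies within distance $1/2$ of $\kappa$. Every path whose drawing meets $\kappa$ has a vertex in $V(\kappa)$.

\thmsub*

\begin{proof}
Let $G_0$ be the block of $G$ that contains the large wall, and take a chart of $G_0$. As $G_0$ is $2$-connected and subcubic, its faces are bounded by cycles, and two faces that share a vertex also share an edge.

Let $(H,T_H)$ be the instance built in Section~\ref{s-two}. Subdividing edges does not change $\mc$. As $H$ is compact and subcubic, we may therefore assume that it is a subgraph of a wall of side $O(m)$. For large $c$, we can draw it in $Q$ with horizontal and vertical edges of length $100$. Routing along the large wall gives a subdivision of $H$ in $G_0$, in which the path $P_e$ for an edge $e$ stays within distance~$1$ of $e$. We identify the vertices of $H$ with the ends of these paths.

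The \emph{cells} are the squares of side $100$ centred at the vertices of $H$. Each edge of $H$ crosses one side of a cell, at its midpoint. We \emph{select} every face whose closure contains a point of a side at distance at least $20$ from all these crossings.

We select further faces for each edge $e$. Say that $e$ is horizontal and crosses the side $\{0\}\times[-50,50]$. Let $D$ and $D'$ be the sets of faces whose closures meet $\{0\}\times[20,50]$ and $\{0\}\times[-50,-20]$, respectively. Their distance in the dual graph exceeds~$3$. Move down the side from $(0,20)$, and add the faces that we meet to $D$, one at a time. Each new face is adjacent to an earlier one, so the dual distance drops by at most~$1$ per step. Stop when it is exactly~$3$, and select all faces of $D$. Let $f_0f_1f_2f_3$ be a dual path from $D$ to $D'$, and let $c_e$ be an edge between $f_1$ and $f_2$.

Let $T_1$ be the set of vertices on selected faces.

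\begin{claim}
$\mc(G_0-T_1,T_H)=\mc(H,T_H)$.
\end{claim}

\begin{claimproof}
Reroute the side crossed by $e$ through $D$, $f_1$, $c_e$, $f_2$ and $D'$. The rerouted sides still bound one region around each vertex of $H$. They meet $G_0-T_1$ only in the edges $c_e$. Extend a labelling of $H$ by giving each region a single label. Then $c_e$ is cut only if $e$ is, and no other edge is cut. This proves ``$\le$''.

For ``$\ge$'' we find a subdivision of $H$ in $G_0-T_1$. With $e$ as above, let $X$ be the set of faces that lie below $P_e$ and have dual distance at most~$1$ from $D$. Let $P'_e$ be the symmetric difference of $E(P_e)$ and the boundaries of the faces in $X$. It has the same vertices of odd degree as $P_e$, so it contains a path between the ends of $P_e$. The faces of $X$ lie within distance $22$ of the midpoint of $e$. Hence the new paths are still internally disjoint, and the only selected faces that could meet $P'_e$ are in $D\cup D'$.

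Call a face near the side \emph{upper} if it lies above $P_e$ or belongs to $X$. Near the side, every edge of $P'_e$ separates an upper face from one that is not upper. At a vertex on a face of $D$, all faces are upper. At a vertex on a face of $D'$, no face is upper, because $D$ and $D'$ have dual distance~$3$. So $P'_e$ avoids $T_1$.
\end{claimproof}

\noindent
Let $U$ be the union of the components of $G_0-T_1$ that meet $T_H$, and put $T=T_H\cup(V(G)\setminus U)$. Every vertex outside $U$ has at most one neighbour in $U$. For a vertex of $T_1$, this holds because it lies on a cycle within $T_1$ and $G$ is subcubic. For a vertex outside $G_0$, it holds because $G_0$ is a block. The remaining vertices have no neighbour in $U$.

Suppose that a labelling uses the label of a terminal outside $U$ on a non-empty set $Y\subseteq U$. Then $Y$ has a neighbour in $U\setminus Y$, as every component of $G[U]$ meets $T_H$. Giving $Y$ the label of this neighbour cuts at most one new edge and saves at least one. After repeating this, all edges outside $G[U]$ are cut. Thus
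\[\mc(G,T)=|E(G)|-e(U)+\mc(H,T_H),\]
and the theorem follows.
\end{proof}

\section{The Proof of Theorem~\ref{t-all}}\label{s-all}

For larger degrees, the unwanted terminals can no longer be ignored. We place terminals along the sides of a coarse array of cells. Each cell will act as a single vertex. Each side will be tuned to act as a non-edge, as an edge of known weight, or as an edge too heavy to cut. The main danger is that an optimal cut creeps along the terminals from one side to the next, so that the sides interact. We prevent this with shortest paths in the dual graph.

\thmall*

\begin{proof}
We may assume that $G$ is connected. The oracle lets us compute $\mc(G,T)$ for any $T$. Take a chart of $G$ with square $Q$, and put $K=50$.

\subparagraph*{Choosing a part of the graph}
Let $Q'$ be $Q$ with a margin of width~$2$ removed. For $v$ in $Q'$, let $\lambda(v)$ be the minimum of $|\delta(S)|$ over all sets $S$ of vertices in $Q'$ with $v\in S$.

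Suppose that $\lambda(v)<\min\{K,\deg(v)\}$ for some $v$. Take a connected set $S$ attaining $\lambda(v)$, and contract it into $v$. We keep parallel edges and loops, but do not count loops in degrees. By Menger's theorem and Lemma~\ref{l-absorb}, any labelling can be changed, at no extra cost, so that all of $S$ has the label of $v$. So the contraction preserves $\mc(G,T)$ for all sets $T$ of surviving vertices, and it preserves their values of $\lambda$. Repeating this gives a plane multigraph $\hat G$ in which $\deg(v)=\lambda(v)$ whenever $\lambda(v)<K$.

Each contracted set $S$ is connected and has $|\delta(S)|<K$. It therefore has diameter $O(K)$. Otherwise it would meet $K$ disjoint sets $V(\kappa)$, for parallel lines $\kappa$ across $Q$, and each of these would contain an edge of $\delta(S)$. So after rescaling by a constant and shrinking $Q$ slightly, the positions form a chart for both $G$ and $\hat G$.

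We use the following folklore fact twice.

\begin{claim}\label{c-hom}
If the entries of an $N^K\times N^K$ array lie in $\{1,\dots,K\}$, then some square subarray splits into $N\times N$ equal square blocks, each of which contains the maximum entry of the subarray.
\end{claim}

\begin{claimproof}
Split the array into $N\times N$ blocks. If a block misses the maximum, continue with that block. This happens at most $K-1$ times.
\end{claimproof}

\noindent
Tile $Q$ with squares of side $\lceil C\log n\rceil$, for a large constant $C$. Give each square the largest value of $\min\{\lambda(v),K\}$ among its vertices in $\hat G$. Claim~\ref{c-hom}, with $N=m^{O(1)}$ to be fixed at the end, gives a square $Q^*$ made of $N\times N$ blocks of some side $L\ge C\log n$, and a number $p\le K$ that is the maximum in each block. There are two cases.

\medskip
\noindent\textsf{Case 1: $p<K$.} From now on $G$ denotes $\hat G$. All vertices in $Q^*$ have degree at most $p$. Put $b=p/2$.

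\medskip
\noindent\textsf{Case 2: $p=K$.} We keep the simple graph $G$. Put $b=12$.

\medskip
\noindent
In both cases every block contains a vertex with $\lambda(v)\ge p$. We choose $C$ so that
\begin{equation}\label{e-grow}
1.01^{L/3}>3n.
\end{equation}

\subparagraph*{The layout}
Place an $M\times M$ array of square \emph{cells} of side $1000L$ in $Q^*$. A \emph{post} is a point where four cells meet. A \emph{gate} is a side of a cell that joins two posts. The \emph{ring} of a cell is the set of points at distance exactly $10L$ from its centre. Its \emph{anchor} is a vertex with $\lambda(v)\ge p$ within distance $L$ of the centre.

Consider a post and one of its four cells. After a translation and reflections, the post is $(0,0)$ and the cell is $[0,1000L]^2$.

\begin{claim}\label{c-geo}
Possibly after swapping the coordinates, we can find a point $(x_0,y_0)$ within distance $24L$ of $(250L,250L)$, a set $\gamma$ of edges, and a set $I$ of vertices in the rectangle $R=[x_0-10L,x_0+10L]\times[y_0-30L,y_0+30L]$, such that:
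\begin{enumerate}
\item[(a)] $I$ contains all vertices of $R$ with $y\ge y_0+20L$, and none with $y\le y_0-20L$;
\item[(b)] an edge with both ends in $R$ belongs to $\gamma$ if and only if it has exactly one end in $I$;
\item[(c)] $|\delta(Y)\cap\gamma|\le|\delta(Y)\setminus\gamma|$ for every $Y\subseteq V(G)$.
\end{enumerate}
\end{claim}

\begin{claimproof}
Represent each face by the position of an incident vertex. Take a shortest dual path from a face at $(250L,250L)$ to a face $100L$ away. Consider its shortest initial part of diameter at least $22L$; this diameter is at most $22L+1$. Say that the horizontal extent is at least $22L$. Let $\gamma$ be the subpath between a leftmost and a rightmost face, and let $(x_0,y_0)$ be the centre of its bounding box.

Draw $\gamma$ as a curve that crosses just its own edges. Close the curve by going up from both ends to height $y_0+31L$ and then across. Let $I$ consist of the vertices of $R$ around which the closed curve has odd winding number. This gives (a) and~(b).

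In the dual graph, $\delta(Y)$ has only even degrees. So the symmetric difference of $\gamma$ and $\delta(Y)$ contains a path between the ends of $\gamma$. As $\gamma$ is a shortest path, (c) follows.
\end{claimproof}

\noindent
The \emph{spine} of this post and cell is the polygonal arc through
\[(0,0),\quad(x_0,y_0-50L),\quad(x_0,y_0+50L),\quad(490L,490L).\]
It ends on the ring. Its \emph{stem} is the part from the post to $(x_0,y_0+20L)$. We use three kinds of vertex sets $X$:
\begin{itemize}
\item for each post, the vertices within distance $20L$ of it;
\item for each stem, the vertices within distance $2L$ of it that are not in its set $I$;
\item for each gate, the vertices within distance $2L$ of it.
\end{itemize}
We trim each $X$ to a subset $X^\circ$. In Case~1, start from $X$ and repeatedly delete a vertex that has more than $b$ edges leaving the current set. In Case~2, start from the empty set and repeatedly insert a vertex of $X$ that has at most $b$ neighbours outside the current set. In both cases every vertex of $X^\circ$ has at most $b$ edges leaving $X^\circ$.

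\begin{claim}\label{c-trim}
If all vertices within distance $L$ of $v$ are in $X$, then $v\in X^\circ$. In Case~1, if $X$ belongs to a stem and $v\notin I$ is within distance~$1$ of that stem, then $v\in X^\circ$.
\end{claim}

\begin{claimproof}
Suppose that $v\notin X^\circ$. Let $A_r$ be the set of vertices of $X\setminus X^\circ$ within distance $r$ of $v$, so $v\in A_0$. Let $r<L$, and put $A'=A_{r+1}\setminus A_r$.

In Case~2, every vertex of $A_r$ has at least $13$ neighbours in $A_{r+1}$. By planarity, $13|A_r|\le2e(A_{r+1})\le6|A_{r+1}|$, which contradicts~\eqref{e-grow}.

In Case~1, all neighbours of $A_r$ are in $X\cup I$, where we read $I$ as empty for the first statement. When a vertex was deleted, it had more edges leaving the current set than edges into it. Sum this over $A_r$. The edges inside $A_r$ cancel, so
\[|A_r|\le e(A_r,I)-e(A_r,X^\circ)+e(A_r,A').\]
An edge between $X$ and $I$ has both ends in $R$, and hence lies in $\gamma$. Claim~\ref{c-geo}(c) gives $e(A_r,I)\le e(A_r,X^\circ)+e(A_r,A')$. Thus $|A_r|\le2e(A_r,A')\le2p|A'|$. As $2p\le100$, this again contradicts~\eqref{e-grow}.
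\end{claimproof}

\noindent
Let $T_0$ be the union of the sets $X^\circ$ of all posts and stems. For a gate $g$ with set $X$, let $Z_g^*=X^\circ\setminus T_0$. In Case~1, every subset of $Z_g^*$ is \emph{admissible}. In Case~2, the admissible sets are the initial segments of $Z_g^*$ in the order of insertion. Our terminal sets $T$ will consist of $T_0$, an admissible set $Z_g$ for each gate $g$, and at least one anchor. A gate is \emph{open} if $Z_g=\emptyset$ and \emph{shut} if $Z_g=Z_g^*$.

Terminals in $T_0$ or in a shut gate have at most $b$ edges to non-terminals. In Case~2 this holds for all terminals other than anchors.

For a cell $\sigma$, let its \emph{core} $C_\sigma$ consist of the vertices outside $T_0$ that are within distance~$1$ of its ring or one of its spines. By Claim~\ref{c-trim}, all vertices within distance $19L$ of a post are in $T_0$. Hence different cores are disjoint and non-adjacent, and no core meets a set $Z_g^*$.

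\subparagraph*{Cells behave like vertices}
Anchors may have large degree. We therefore consider the instance $G^+$ in which each anchor in $T$ ceases to be a terminal and is joined to a new \emph{pendant} terminal by $p$ parallel edges. Its optimum is at most $\mc(G,T)$. Each of its terminals has at most $p$ edges to non-terminals.

\begin{claim}\label{c-deep}
No optimal labelling of $G^+$ cuts an edge at a vertex $v$ that lies in a cell, at distance more than $L$ from $T$ and from the outside of $Q^*$.
\end{claim}

\begin{claimproof}
Suppose otherwise. Let $\kappa_i$ be the boundary of the square of radius $2i+1$ around $v$, for $1\le i\le L/2-1$. The sets $V(\kappa_i)$ are disjoint and connected, and contain no terminal. Let $q_i$ be the number of label classes that meet $V(\kappa_i)$. Every class is connected and contains a terminal. So $q_1\ge2$, and a class that meets $V(\kappa_i)$ also meets $V(\kappa_{i+1})$.

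Put $s_i=\sum_{j\le i}(q_j-1)$. At least $s_i$ cut edges lie inside $V(\kappa_1),\dots,V(\kappa_i)$. Give all non-terminals of the $q_i$ classes the label of one of these classes. This saves those edges, and cuts at most $K(q_i-1)$ new ones. By optimality, $s_i\le K(s_i-s_{i-1})$. As $1\le s_i\le3n$, this contradicts~\eqref{e-grow}.
\end{claimproof}

\begin{claim}\label{c-core}
Some optimal labelling of $G^+$ is constant on each core. In it, the two cells at an open gate have the same label, and so do all cells on the boundary of the array.
\end{claim}

\begin{claimproof}
Take an optimal labelling. Consider a curve at distance at least $2L$ from $T$ and from the outside of $Q^*$. By Claim~\ref{c-deep} and the connectivity of the sets $V(\kappa)$, all vertices within distance~$1$ of this curve have the same label.

Apply this to the union of the ring of a cell $\sigma$, the parts of its spines beyond $(x_0,y_0+25L)$, and the top, left and right sides of their rectangles $R$. Call the resulting label $\ell$. Apply it also to the shortest segment between the midpoints of facing sides of two neighbouring rings, when the cells meet in an open gate or are both on the boundary. This gives the second statement.

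Fix a spine of $\sigma$, and let $Y$ be the set of vertices of $I$ with a label other than $\ell$. There are no terminals in $I$. No vertex of $Y$ is within distance~$1$ of the boundary of $R$, by the above and Claim~\ref{c-geo}(a). Give the label $\ell$ to $Y$. By Claim~\ref{c-geo}(b), only edges of $\delta(Y)\cap\gamma$ can become cut, while all edges of $\delta(Y)\setminus\gamma$ lead to $I\setminus Y$ and are saved. By Claim~\ref{c-geo}(c), the labelling stays optimal. Do this for all spines.

It remains to consider a vertex $v\notin T_0\cup I$ within distance~$1$ of a stem of $\sigma$. In Case~1 there is no such vertex, by Claim~\ref{c-trim}. In Case~2, the same claim shows that $v$ is within distance $L$ of $I$. So the only terminals near $v$ are those in the set $X^\circ$ of this stem. Let $Y_r$ be the set of non-terminals within distance $r$ of $v$ whose label is not $\ell$. Let $r<L$, and put $Y'=Y_{r+1}\setminus Y_r$. The vertices of $Y_r$ lie in $X\setminus X^\circ$, so each has at least $13$ non-terminal neighbours.

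Give the label $\ell$ to $Y_r$. This saves at least $13|Y_r|-2e(Y_r)-e(Y_r,Y')$ edges. It cuts at most $|Y_r|+e(Y_r,Y')$ new ones, because in a simple graph a vertex has at most one edge to the terminal with its label. By optimality,
\[12|Y_r|\le2e(Y_r)+2e(Y_r,Y')\le2e(Y_{r+1})\le6|Y_{r+1}|.\]
Now~\eqref{e-grow} shows that $Y_0=\emptyset$. So $v$ has label $\ell$.
\end{claimproof}

\subparagraph*{Gates behave like edges}
The spines and rings divide the plane into \emph{domains}: one inside each ring, one for each gate, and an unbounded one. A vertex is \emph{free} if its distance to the spines and rings exceeds~$1$. Adjacent free vertices lie in the same domain. We assign each edge with a free end to the domain of that end.

Let $g$ be a gate between the cells $\sigma$ and $\tau$. The vertices of $Z_g^*$ are free and lie in the domain of $g$. The ends of the edges of this domain are free vertices of the domain, or lie in $T_0\cup C_\sigma\cup C_\tau$. For an admissible $Z$, consider the labellings of these vertices that have terminal set $T_0\cup Z$, are constant on $C_\sigma$ and on $C_\tau$, and do not use the label of either core on a terminal. Let $h^=_g(Z)$ and $h^{\ne}_g(Z)$ be the minimum number of cut edges of the domain when the two cores have equal and different labels, respectively. The \emph{weight} of $Z$ is
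\[w_g(Z)=h^{\ne}_g(Z)-h^=_g(Z).\]
It is non-negative, since merging two labels cuts no new edge. A shut gate has weight~$0$. Indeed, all vertices within distance~$1$ of it are terminals by Claim~\ref{c-trim}, so we can rename a label on one side of the gate.

An admissible set $Z$ is \emph{narrow} if
\begin{itemize}
\item in Case~1, $Z\neq\emptyset$ and $w_g(Z)<p\le w_g(Z\setminus\{t\})$ for all $t\in Z$;
\item in Case~2, $13\le w_g(Z)\le25$.
\end{itemize}
In Case~1, turning a vertex into a terminal raises an optimum by at most $p$. So for a narrow $Z$ and $t\in Z$ we have $h_g^{\ne}(Z\setminus\{t\})\ge h_g^=(Z\setminus\{t\})+p\ge h_g^=(Z)$, that is,
\begin{equation}\label{e-narrow}
h_g^{\ne}(Z\setminus\{t\})\ge h_g^{\ne}(Z)-w_g(Z).
\end{equation}
On the other hand, $h_g^{\ne}(Z\setminus\{t\})<h_g^{\ne}(Z)$. To see this, take an optimal labelling for $Z$ and give the component of $t$ in its class the label of a neighbour. Hence a narrow set has weight at least~$1$.

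A \emph{configuration} consists of admissible sets $Z_g$, a partition of the cells into \emph{regions}, and a choice of $\mu\ge1$ \emph{marked} regions. All boundary cells must lie in one region. Each region must be connected through open gates and sides between boundary cells. The set $T$ contains one anchor from each marked region and no other anchor.

For a partition $\cP$ of the set of regions, let $w(\cP)$ be the total weight of the gates between different classes, and define $a(\cP)$ and $u(\cP)$ as in Section~\ref{s-two}. Finally, put $h_0=h+\sum_g h^=_g(Z_g)$. Here $h$ is the minimum number of cut edges among those in the unbounded domain and those with no free end, when all cores have one label that no terminal has. This number does not depend on the configuration.

\begin{claim}\label{c-value}
Every configuration has the following properties.
\begin{enumerate}
\item[(a)] Suppose that all classes of $\cP$ are marked and, in Case~2, that each contains just one marked region. Then $\mc(G,T)\le h_0+w(\cP)+p(\mu-|\cP|)$.
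\item[(b)] If all regions are marked, then $\mc(G,T)\ge h_0+w(\cP)+p(\mu-|\cP|)$ for some $\cP$ that has no open gate between different classes.
\item[(c)] Suppose that every gate is open, shut or narrow, and let $\beta\ge b$. In Case~1, suppose also that every narrow gate has weight at most $\beta$ and borders a marked region. Then $\mc(G,T)\ge h_0+w(\cP)+p(\mu-a(\cP))-\beta u(\cP)$ for some $\cP$.
\end{enumerate}
\end{claim}

\begin{claimproof}
For (a), give the cores in each class the label of one of its anchors in $T$. In Case~1, isolate the other anchors in $T$, at a cost of $p$ each. Give the remaining vertices inside a ring the label of its core, and label the other domains optimally.

For (b) and (c), take the labelling from Claim~\ref{c-core}, and let $\cP$ group the regions by label. The label of each class is carried by exactly one terminal $t$ of $G^+$.

Suppose first that we give each such $t$ a new label of its own. Each pendant terminal is then separated from the core around it, at a cost of at least $p$, because its anchor has $\lambda(v)\ge p$. The domains have disjoint edge sets, so the new cost is at least $h_0+w(\cP)+p\mu$. Each relabelling adds at most $p$, which proves~(b).

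For (c), consider the terminal $t$ of an unmarked class. It is not pendant, since its label class is connected and would otherwise contain a core of a marked region. So relabelling $t$ adds at most $b\le\beta$, unless we are in Case~1 and $t$ belongs to a narrow gate $g$. In that situation we leave $t$ unchanged. By connectivity, one of the cores at $g$ has the label of $t$. The other core then lies in a marked region, so it has a different label, which we have removed from its terminal. In particular, this happens for at most one $t$ per gate. The domain of $g$ now costs at least $h^{\ne}_g(Z_g\setminus\{t\})$, which is at least $h_g^{\ne}(Z_g)-\beta$ by~\eqref{e-narrow}. The other domains contain no edge at $t$, so their bounds are unaffected.
\end{claimproof}

\begin{claim}\label{c-find}
Using the oracle, we can compute in polynomial time the number $h_0$ of any configuration, and a narrow set and its weight for any gate.
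\end{claim}

\begin{claimproof}
Take a single marked region, and open all gates except possibly one. By Claim~\ref{c-value}(a) and~(b), $\mc(G,T)=h_0$. This gives $h_0$ when all gates are open, and all differences $h_g^=(Z)-h_g^=(\emptyset)$. These determine $h_0$ in general.

Every gate $g$ borders a cell $\sigma$ that is not on the boundary. Let $\sigma$ be one region and let all other cells form a second one, and mark both. Use $Z$ at $g$, shut the other three gates of $\sigma$, and open the rest. By Claim~\ref{c-value}(a) and~(b), $\mc(G,T)=h_0+w_g(Z)$ if $w_g(Z)<p$, and $\mc(G,T)\ge h_0+p$ otherwise. So we can compute $\min\{w_g(Z),p\}$. For $Z=\emptyset$, part~(b) gives $\mc(G,T)\ge h_0+p$. Hence $w_g(\emptyset)\ge p$.

In Case~1, start from $Z_g^*$ and delete vertices for as long as the weight stays below $p$. The result is narrow.

In Case~2, consider consecutive admissible sets $Z$ and $Z\cup\{t\}$. Giving $t$ a label of its own cuts at most $12$ new edges to non-terminals, and at most one to a terminal. So $h_g^=$ and $h_g^{\ne}$ each grow by an amount between $0$ and $13$, and the weight changes by at most $13$. The weight starts at $50$ or more and ends at $0$. The first set of weight at most $25$ is therefore narrow.
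\end{claimproof}

\subparagraph*{Encoding the formula}
Fix a narrow set for every gate. Give each cell that is not on the boundary the weight of the narrow set of its top gate. Let $M=N_1^K+2$, for a suitable $N_1=O(m^2)$. Claim~\ref{c-hom} gives a number $w$ and a subarray of $N_1\times N_1$ blocks of cells, each containing a gate whose narrow set has weight $w$.

In Case~1, let $r$ be the least integer with $rw\ge p/2$. Then $rw<p\le2rw$. Let $F$ be the graph of Lemma~\ref{l-fan} for the pair $(rw,p)$. In Case~2, let $r=1$, and let $F$ be the graph $H$ of Section~\ref{s-two} with its terminals marked. Only finitely many pairs can occur, so $F$ has $O(m^2)$ vertices.

A planar graph has a \emph{visibility representation} on a grid whose side is linear in its size, and it can be found in polynomial time~\cite{TT86}. In it, the vertices are disjoint horizontal bars, and the edges are vertical segments that meet only the bars of their ends. Stretch such a representation of $F$ by a constant factor, replace each edge by $r$ segments, and draw it on the array of blocks.

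Assign to each vertex the cells in the blocks of its bar. For each segment, choose a top gate of weight $w$ in a block that lies strictly between the two bars and touches neither. Along the segment, assign the column of cells below this gate to the lower end, and the column above it to the upper end. Extend these connected sets to a partition of all cells into connected regions, treating the boundary cells as one unit. Open the gates inside regions, use the narrow sets at the chosen gates, and shut all others. Mark the regions of marked vertices. Partitions of the regions are now partitions of $V(F)$, and $w(\cP)=rw\,e(\cP)$.

In Case~1, apply Claim~\ref{c-value}(a) and~(c) with $\beta=rw$. Its hypotheses hold because the unmarked vertices of $F$ are pairwise non-adjacent. By Lemma~\ref{l-fan},
\[\mc(G,T)=h_0+p\mu-\max_{\cP}\val(\cP).\]

In Case~2, we claim that $\mc(G,T)=h_0+w\mc(H,T_H)$. Claim~\ref{c-value}(a) gives ``$\le$''. For ``$\ge$'', take the partition from Claim~\ref{c-value}(c) with $\beta=12$. Merge each unmarked class into an adjacent class. This does not raise the bound, as $w\ge\beta$. Then, while some class contains two terminals of $H$, split one off as a singleton. This does not raise the bound either, as terminals of $H$ have degree~$2$ and $2w\le50=p$. We end with a partition that separates all terminals of $H$, which proves the claim.

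In both cases, $\mc(G,T)-h_0$ tells us whether $\Phi$ is satisfiable. The construction needs $N=1000M=m^{O(1)}$, and a chart of side $O(N^K\log n)$. Such a chart exists if $\tw(G)\ge m^c\log n$ for a large enough constant $c$.
\end{proof}

\section{Conclusions}

We showed that, on planar graphs, the complexity of \EMWC{} is governed by treewidth alone, even if the graph is fixed and only the terminals vary. For planar subcubic graphs our bound is tight. For general planar graphs it is not: the exponent in Theorem~\ref{t-all} is large, and the reduction needs the oracle to measure the gates.

\begin{open}
Does Theorem~\ref{t-sub} hold for all planar graphs?
\end{open}

\noindent
Universal vertices show that planarity cannot simply be omitted from Theorem~\ref{t-all}. They leave open whether a degree bound can take its place.

\begin{open}
Is \EMWC{} \NP-hard on every treewidth-constructible class of bounded maximum degree?
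\end{open}

\appendix

\section{The Proof of Lemma~\ref{l-is}}

The lemma combines well-known reductions. We include the argument to keep track of the size of the drawing.

\begin{proof}
Take an edge for each variable, whose ends are its two literals. Take a clique for each clause, with one vertex per literal, and join each of these vertices to the opposite literal. This graph has $O(m)$ vertices and edges. Its independence number equals the number of variables plus the number of clauses if and only if $\Phi$ is satisfiable.

To \emph{split} a vertex, replace it by a path on three vertices and distribute its edges over the two ends. This raises the independence number by exactly~$1$. With $O(m)$ splits we make the graph subcubic. Place its vertices in a row and give each edge its own horizontal track. This yields a drawing in an $O(m)\times O(m)$ grid in which edges cross transversally.

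Garey, Johnson and Stockmeyer~\cite{GJS76} give a planar gadget of constant size whose insertion at a crossing of two edges changes the independence number by a fixed constant. Refine the grid and insert this gadget at every crossing. Finally, split the vertices of degree more than~$3$ again, respecting the cyclic order of their edges. These are local replacements of bounded size, so the resulting subcubic graph $J_0$ is compact. Adding up the changes in the independence number gives $s_0$.
\end{proof}

\end{document}
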